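\documentclass{article}
\usepackage{amsmath,amsthm,enumerate,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Co}{Corollary}
\newtheorem{Rm}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Gibbs semigroups for the perturbed non-selfadjoint harmonic oscillator: a short proof and the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_\vartheta=-\e^{-\ci\vartheta}\partial_x^2+\e^{\ci\vartheta}x^2$ with $0<\vartheta<\frac{\pi}{2}$, and let $V$ be a complex potential growing at most like $|x|^\alpha$ with $0\leq\alpha<2$. A theorem of Boulton asserts that a Schatten-von Neumann norm of $V\e^{-H_\vartheta\tau}$ is integrable at the origin along every ray of the sector $|\arg\tau|\leq\frac{\pi}{2}-\vartheta$, and hence that $H_\vartheta+V$ generates a Gibbs semigroup in this closed sector. We give a short proof, based on one Gaussian integral, which recovers his exponents in the open sector and on its lower edge and shows that they are optimal.

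On the upper edge the theorem is false as stated. There the same proof gives the optimal exponents, and a Gibbs semigroup for $\alpha<\frac23$. For $\alpha\geq\frac23$ we show that there need be no semigroup on that edge at all.
\end{abstract}

\section{Introduction}
Consider the operator of Exner \cite{Exner} and Davies \cite{Davies99},
\[
 H_\vartheta=-\e^{-\ci\vartheta}\partial_x^2+\e^{\ci\vartheta}x^2,
 \qquad \operatorname{D}(H_\vartheta)=\{f\in H^2(\mathbb{R}):x^2f\in L^2(\mathbb{R})\},
\]
where $|\vartheta|<\frac{\pi}{2}$. We perturb it by a measurable potential $V:\mathbb{R}\to\mathbb{C}$ with
\begin{equation}\label{eq:V}
 |V(x)|\leq a|x|^\alpha+b,\qquad 0\leq\alpha<2.
\end{equation}
Complex conjugation changes the sign of $\vartheta$, so we take $\vartheta\geq0$. Throughout,
\[
 \omega_0=\frac{\pi}{2}-\vartheta,\qquad |\omega|\leq\omega_0,\qquad \omega\neq\pm\frac{\pi}{2}.
\]
Thus the edges $\omega=\pm\omega_0$ are considered only for $\vartheta>0$. The operator $\e^{\ci\omega}H_\vartheta$ is m-accretive and has compact resolvent \cite{Boulton02}.

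A $C_0$-semigroup is a Gibbs semigroup if it is of trace class at all positive times. Perturbations of such semigroups were studied in \cite{ANB,Zagrebnov}. The main theorem of Boulton's paper \cite[Theorem~3]{Boulton18}\footnote{All references to \cite{Boulton18}, and the corrections below, concern the arXiv version dated 2 July 2018. The statement of its Theorem~3 has $\frac{\pi}{2}+|\vartheta|$ in place of the $\frac{\pi}{2}-|\vartheta|$ used in its proof and abstract.} asserts that
\begin{equation}\label{eq:PC}
 \int_0^1\|V\e^{-H_\vartheta\e^{\ci\omega}t}\|_r\dd t<\infty
\end{equation}
for $r>\frac{2}{2-\alpha}$ if $|\omega|<\omega_0$, and for $r>\frac{4}{2-\alpha}$ if $|\omega|=\omega_0$. Here $\|\cdot\|_r$ is the Schatten-von Neumann norm. He deduces that $\e^{\ci\omega}(H_\vartheta+V)$ generates a Gibbs semigroup, whose Dyson-Phillips expansion converges in $\|\cdot\|_r$.

This statement cannot be proved in its entirety, because it fails for $\omega=\omega_0$. We prove it for all values of the parameters for which it is true. Define $m$ and $\nu$ by the following table.
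\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|l}
 \text{direction}&m&\nu&\text{range of \eqref{eq:PC}}\\ \hline
 |\omega|<\omega_0\ \text{(interior)}&1&1&r>\frac{2}{2-\alpha}\\
 \omega=-\omega_0\ \text{(lower edge)}&1&2&r>\frac{4}{2-\alpha}\\
 \omega=\omega_0\ \text{(upper edge)}&3&2&r>\frac{4}{2-3\alpha}\ \text{ and }\ \alpha<\frac23
\end{array}
\end{equation}
Theorem~\ref{th:main} says that the integrand in \eqref{eq:PC} is $O(t^{-m\alpha/2-\nu/r})$, and is exactly of this order for $V=|x|^\alpha$. So the last column is optimal. It also gives a Gibbs semigroup, with an expansion convergent in the trace norm, whenever $m\alpha<2$. The only remaining case is $\omega=\omega_0$ with $\alpha\geq\frac23$, and for this Theorem~\ref{th:counter} provides counterexamples.

As in \cite{Boulton18}, we start from Mehler's formula and the Hille-Phillips perturbation theorem. The simplification is to look at $KK^*$, where $K=\e^{-H_\vartheta\tau}$. This operator is convolution with a probability density, multiplied on both sides by a Gaussian. Hence $\|VK\|$ is at most the supremum of $|V|$ times that Gaussian, and H\"older's inequality gives all the other norms. This replaces the dyadic decomposition, the auxiliary potential and the two-parameter interpolation of \cite{Boulton18}. We also need neither the symmetry and comparison lemmas for perturbation classes, nor the maximal region of analyticity of the kernel.

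Composing a quadratic semigroup with its adjoint is a known device. Viola \cite{Viola} used it to find $\|K\|$, and Alphonse and Bernier \cite{AB} used it to find polar decompositions. The upper bounds $t^{-1/2}$ and $t^{-3/2}$ for $\|xK\|$ are instances of a general theorem of Hitrik, Pravda-Starov and Viola \cite[Theorem~1.1]{HPV}. Boulton and Dimoudis \cite{BD} refined the abstract part of \cite{Boulton18}, and showed that a condition like \eqref{eq:PC} makes the tail of the expansion converge in the trace norm. None of these results is used below.

Section~\ref{sec:abstract} treats the expansion and Section~\ref{sec:kernel} the kernel. The theorem and its spectral consequences follow in Section~\ref{sec:main}. Section~\ref{sec:edge} contains the counterexamples and plays no part in the proof of the theorem.

\section{Gibbs semigroups and the Dyson-Phillips expansion}\label{sec:abstract}

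We call $T$ the generator of $\e^{-Tt}$. We write $\|\cdot\|=\|\cdot\|_\infty$ for the operator norm, and $F\asymp G$ if $F/G$ lies between two positive constants for all small $t>0$.

The theorem of Hille and Phillips reads as follows, see \cite[\S13.4]{HP} and \cite[\S3.1]{Davies80}. Let $T$ generate a $C_0$-semigroup. Let $A$ be a closed operator whose domain contains the range of $\e^{-Tt}$ for all $t>0$, and suppose that $\int_0^1\|A\e^{-Tt}\|\dd t<\infty$. Then $T+A$, with domain $\operatorname{D}(T)$, generates the $C_0$-semigroup
\begin{equation}\label{eq:Dyson}
\begin{gathered}
 \e^{-(T+A)t}=\e^{-Tt}+\sum_{k=1}^\infty(-1)^kW_k(t),\\
 W_k(t)=\int\e^{-Ts_0}A\e^{-Ts_1}\cdots A\e^{-Ts_k}\dd s_1\cdots\mathrm{d}s_k.
\end{gathered}
\end{equation}
The integral is over the simplex where all $s_j>0$ and $s_0+\dots+s_k=t$.

\begin{Le}\label{le:abstract}
Let $T$ generate a contraction semigroup on a Hilbert space. Let $A$ be a closed operator whose domain contains the range of $\e^{-Tt}$ for all $t>0$. Suppose that, for some $\mu,\nu\geq0$,
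\[
 \|A\e^{-Tt}\|=O(t^{-\mu})\quad\text{and}\quad\|\e^{-Tt}\|_2^2=O(t^{-\nu}),\qquad t\to0^+.
\]
Then for $1\leq r\leq\infty$ and $t_0>0$ there is a constant $C$ such that
\begin{equation}\label{eq:allr}
 \|\e^{-Tt}\|_r\leq Ct^{-\nu/r},\qquad\|A\e^{-Tt}\|_r\leq Ct^{-\mu-\nu/r},\qquad0<t\leq t_0.
\end{equation}
If $\mu<1$, then $T+A$ generates a Gibbs semigroup, the series \eqref{eq:Dyson} converges absolutely in $\|\cdot\|_1$ for all $t>0$, and
\begin{equation}\label{eq:difference}
 \|\e^{-(T+A)t}-\e^{-Tt}\|_r=O(t^{1-\mu-\nu/r}),\qquad t\to0^+.
\end{equation}
\end{Le}
\begin{proof}
The singular values of a contraction are at most $1$. So, for $r<\infty$,
\[
 \|\e^{-Tt}\|_r^r\leq\|\e^{-Tt}\|_1\leq\|\e^{-Tt/2}\|_2^2,
 \qquad
 \|A\e^{-Tt}\|_r\leq\|A\e^{-Tt/2}\|\,\|\e^{-Tt/2}\|_r.
\]
All these norms are non-increasing in $t$, and \eqref{eq:allr} follows. The case $r=\infty$ is in the hypotheses.

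Let $\delta=1-\mu>0$, so that \eqref{eq:Dyson} holds. Its integrand is continuous in $\|\cdot\|_1$. Indeed $\e^{-Ts}=\e^{-T(s-\varepsilon)}\e^{-T\varepsilon}$ is a strongly continuous family times a fixed trace class operator, and $A\e^{-Ts}=(A\e^{-T\varepsilon})\e^{-T(s-\varepsilon)}$. At each point of the simplex, some $s_j$ is at least $t/(k+1)$. Estimate that factor in $\|\cdot\|_r$ and the others in $\|\cdot\|$. For $t\leq t_0$ this gives
\begin{align*}
 \|W_k(t)\|_r&\leq C^{k+1}\Big(\frac{k+1}{t}\Big)^{\nu/r}\int(s_1\cdots s_k)^{\delta-1}\dd s_1\cdots\mathrm{d}s_k\\
 &=C^{k+1}\Big(\frac{k+1}{t}\Big)^{\nu/r}\frac{\Gamma(\delta)^k\,t^{k\delta}}{\Gamma(k\delta+1)}.
\end{align*}
The sum over $k\geq1$ is finite and is $O(t^{\delta-\nu/r})$. Since $t_0$ is arbitrary and $r=1$ is allowed, all the claims follow.
\end{proof}

It is enough to work on rays, for a standard reason. Suppose that $\e^{\ci\omega_1}L$ and $\e^{\ci\omega_2}L$ generate $C_0$-semigroups $S_1$ and $S_2$, where $0<\omega_2-\omega_1<\pi$. These commute, because the resolvents do. Hence
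\begin{equation}\label{eq:sector}
 \e^{-L\tau}=S_1(t_1)S_2(t_2),\qquad\tau=t_1\e^{\ci\omega_1}+t_2\e^{\ci\omega_2},\quad t_1,t_2\geq0,
\end{equation}
is a strongly continuous semigroup on the closed sector between the two rays. For $f\in\operatorname{D}(L)$ we have $\partial_{t_j}\e^{-L\tau}f=-\e^{\ci\omega_j}\e^{-L\tau}Lf$. So the semigroup is holomorphic in the interior, and its generator on the ray $\arg\tau=\omega$ is $\e^{\ci\omega}L$.

\section{Small time behaviour of the Mehler kernel}\label{sec:kernel}

Let $\tau=\e^{\ci\omega}t$ and $K=\e^{-H_\vartheta\tau}$. For $|\omega|<\omega_0$, Mehler's formula \cite[Theorem~4.2]{Boulton02} states that $K$ has the integral kernel
\begin{gather*}
 M(x,y)=\Big(\frac{w_1}{\pi}\Big)^{1/2}\exp\big[2w_1xy-w_2(x^2+y^2)\big],\\
 w_1=\frac{\e^{\ci\vartheta}}{2\sinh2\tau},\qquad w_2=\frac{\e^{\ci\vartheta}}{2}\coth2\tau.
\end{gather*}
Put $r_j=\Re w_j$, $u=2(r_2-r_1)$ and $v=2(r_2+r_1)$. Then
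\begin{align*}
 u&=\Re(\e^{\ci\vartheta}\tanh\tau)=t\cos(\vartheta+\omega)-\tfrac13t^3\cos(\vartheta+3\omega)+O(t^5),\\
 v&=\Re(\e^{\ci\vartheta}\coth\tau)=t^{-1}\cos(\vartheta-\omega)+\tfrac13t\cos(\vartheta+\omega)+O(t^3).
\end{align*}
Both leading coefficients are positive in the interior. On each edge exactly one of them vanishes, and the next coefficient in that line is $\frac13\sin2\vartheta>0$. Therefore
\begin{equation}\label{eq:uv}
 (u,v)\asymp\begin{cases}(t,\,t^{-1})&|\omega|<\omega_0,\\(t,\,t)&\omega=-\omega_0,\\(t^3,\,t^{-1})&\omega=\omega_0.\end{cases}
\end{equation}
Take $t$ so small that $u,v>0$. Then
\[
 |M(x,y)|=|w_1/\pi|^{1/2}\exp\big[-\tfrac u4(x+y)^2-\tfrac v4(x-y)^2\big]
\]
is square integrable. It follows that $M$ is the kernel of $K$ on the edges too: apply $K$ to a continuous function of compact support, and let $\tau$ approach the edge, using the strong continuity in \eqref{eq:sector}.

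\begin{Le}\label{le:kernel}
Let $m,\nu$ be as in \eqref{eq:table} and let $V$ satisfy \eqref{eq:V}. Then the range of $K$ lies in the maximal domain of $V$, and as $t\to0^+$,
\[
 \|VK\|=O(t^{-m\alpha/2}),\qquad\big\||x|^\alpha K\big\|_2^2\asymp t^{-m\alpha-\nu}.
\]
In particular $\|K\|_2^2\asymp t^{-\nu}$.
\end{Le}
\begin{proof}
The kernel of $KK^*$ is the Gaussian integral
\[
 \int_{\mathbb{R}}M(x,s)\overline{M(y,s)}\dd s
 =\frac{|w_1|}{\sqrt{2\pi r_2}}\exp\Big[-w_2x^2-\overline{w_2}y^2+\frac{(w_1x+\overline{w_1}y)^2}{2r_2}\Big].
\]
Since $(w_1x+\overline{w_1}y)^2=2r_1(w_1x^2+\overline{w_1}y^2)-|w_1|^2(x-y)^2$, this equals
\begin{equation}\label{eq:KK}
 g(x)\,\sqrt{\frac{\kappa}{\pi}}\,\e^{-\kappa(x-y)^2}\,\overline{g(y)},
 \qquad\kappa=\frac{|w_1|^2}{2r_2},\qquad g(x)=\e^{-(w_2-r_1w_1/r_2)x^2}.
\end{equation}
Write $|g(x)|=\e^{-\gamma x^2}$. By \eqref{eq:uv} and $|w_1|\asymp t^{-1}$,
\[
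 \gamma=\frac{r_2^2-r_1^2}{r_2}=\frac{uv}{u+v}\asymp t^m,
 \qquad
 \sqrt{\frac{\kappa}{2\gamma}}=\frac{|w_1|}{\sqrt{uv}}\asymp t^{-\nu}.
\]
The middle factor in \eqref{eq:KK} is a probability density, so convolution with it is a contraction. Hence $\|K^*f\|\leq\|gf\|$, and $\|FK\|\leq\sup|Fg|$ for every bounded measurable $F$. Truncating $V$ and using monotone convergence, we get
\[
 \|VK\|\leq\sup_{x\in\mathbb{R}}\,(a|x|^\alpha+b)\e^{-\gamma x^2}=O(t^{-m\alpha/2}).
\]
This includes the claim about the range for small $t$, and the range decreases with $t$. Finally, setting $y=x$ in \eqref{eq:KK} gives
\[
 \big\||x|^\alpha K\big\|_2^2=\sqrt{\frac{\kappa}{\pi}}\int_{\mathbb{R}}|x|^{2\alpha}\e^{-2\gamma x^2}\dd x
 \asymp\gamma^{-\alpha}\sqrt{\frac{\kappa}{2\gamma}}\asymp t^{-m\alpha-\nu}.\qedhere
\]
\end{proof}

\section{Perturbations of the oscillator by a potential}\label{sec:main}

\begin{Th}\label{th:main}
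Let $V$ satisfy \eqref{eq:V}, let $m,\nu$ be as in \eqref{eq:table} and let $1\leq r\leq\infty$. Write $T=\e^{\ci\omega}H_\vartheta$ and $L=\e^{\ci\omega}(H_\vartheta+V)$, both with domain $\operatorname{D}(H_\vartheta)$.
\begin{enumerate}[(a)]
\item As $t\to0^+$,
\[
 \|V\e^{-Tt}\|_r=O(t^{-m\alpha/2-\nu/r}),\qquad\big\||x|^\alpha\e^{-Tt}\big\|_r\asymp t^{-m\alpha/2-\nu/r}.
\]
Hence \eqref{eq:PC} holds for all potentials satisfying \eqref{eq:V} if and only if $\frac{m\alpha}{2}+\frac{\nu}{r}<1$. This is the range listed in \eqref{eq:table}.
\item If $m\alpha<2$, then $L$ generates a Gibbs semigroup. Its Dyson-Phillips expansion converges absolutely in $\|\cdot\|_1$, and so in $\|\cdot\|_r$, for all $t>0$. As $t\to0^+$,
\[
 \|\e^{-Lt}\|_r=\big(1+O(t^{1-m\alpha/2})\big)\|\e^{-Tt}\|_r\asymp t^{-\nu/r}.
\]
\end{enumerate}
\end{Th}
\begin{proof}
By Lemma~\ref{le:kernel}, we can apply Lemma~\ref{le:abstract} with $A=\e^{\ci\omega}V$ and $\mu=m\alpha/2$. The upper bounds in (a) are \eqref{eq:allr}. For the lower bound, let $X=|x|^\alpha\e^{-Tt}$ and $\frac1r+\frac1{r'}=1$. H\"older's inequality and the upper bound for $r'$ give
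\[
 t^{-2\mu-\nu}\asymp\|X\|_2^2\leq\|X\|_r\|X\|_{r'}\leq Ct^{-\mu-\nu/r'}\|X\|_r.
\]
This proves (a). The case $\alpha=0$ says that $\|\e^{-Tt}\|_r\asymp t^{-\nu/r}$. Together with \eqref{eq:difference} and the rest of Lemma~\ref{le:abstract}, this gives (b).
\end{proof}

By \eqref{eq:sector}, these semigroups fit together. The family $\e^{-(H_\vartheta+V)\tau}$ is holomorphic for $|\arg\tau|<\omega_0$. When $\vartheta>0$ it is strongly continuous, and of trace class for $\tau\neq0$, up to and including the lower edge. If $\alpha<\frac23$, this is so on the whole closed sector.

\begin{Rm}
In \cite[Lemma~4]{Boulton18}, $r_2$ is taken to be of order $t$ on both edges. By \eqref{eq:uv}, $r_2=\frac14(u+v)$ has order $t^{-1}$ on the upper edge. This is the source of the discrepancy. By Theorem~\ref{th:main}(a), the range $r>\frac{4}{2-\alpha}$ is too large on that edge for every $\alpha>0$.
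\end{Rm}

The high energy estimates of \cite[Corollaries~3 and 4]{Boulton18} now follow in every direction where $m\alpha<2$, by essentially the arguments given there. Let $\lambda_n$ be the eigenvalues of $H_\vartheta+V$, repeated according to algebraic multiplicity.

\begin{Co}
If $m\alpha<2$, then
\[
 \#\{n:\Re(\e^{\ci\omega}\lambda_n)\leq s\}=O(s^\nu),\qquad s\to\infty.
\]
So, when arranged in increasing order, the numbers $\Re(\e^{\ci\omega}\lambda_n)$ grow at least like $n^{1/\nu}$. If $\vartheta>0$ and $\beta\in\mathbb{C}$, then
\[
 \lim_{\rho\to\infty}\|(H_\vartheta+V-\e^{\pm\ci\vartheta}\rho-\beta)^{-1}\|=0,
\]
with the lower sign for $\alpha<2$ and with the upper sign for $\alpha<\frac23$.
\end{Co}
\begin{proof}
By Weyl's inequality, the counting function is at most
\[
 \e\sum_n\e^{-\Re(\e^{\ci\omega}\lambda_n)/s}\leq\e\,\|\e^{-L/s}\|_1=O(s^\nu).
\]
A Gibbs semigroup is norm continuous for $t>0$. So, if $\Re z$ is sufficiently negative, the Riemann-Lebesgue lemma shows that
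\[
 (L-z-\ci y)^{-1}=\int_0^\infty\e^{\ci yt}\e^{zt}\e^{-Lt}\dd t
\]
tends to zero in norm as $y\to\pm\infty$. A Neumann series extends this limit to every fixed $z\in\mathbb{C}$. Now take $\omega=\pm\omega_0$, $z=\e^{\ci\omega}\beta$ and $y=\pm\rho$.
\end{proof}

\section{Counterexamples on the upper edge}\label{sec:edge}

Let $\vartheta>0$ and $\omega=\omega_0$. Then
\[
 T=\e^{\ci\omega_0}H_\vartheta=-\zeta\partial_x^2+\ci x^2,\qquad|\zeta|=1,\qquad\Re\zeta=\sin2\vartheta>0.
\]
We localise near a point $R\geq1$ on the scale $h=R^{-1/3}$. This is the Airy scale, familiar from resolvent estimates such as those of \cite{AS}. Fix a real $\phi\in C_c^\infty(-2,2)$ equal to $1$ on $[0,1]$, and put $\phi_R(x)=\phi((x-R)/h)$. Then
\begin{equation}\label{eq:Airy}
 |x^2-R^2|\leq4Rh+4h^2\leq8h^{-2}\qquad\text{on }\operatorname{supp}\phi_R.
\end{equation}
Part (a) below is a standard use of approximate eigenfunctions, compare \cite{DDR}. In part (b) we define the potential from the desired eigenfunction, as von Neumann and Wigner did \cite{vNW}, and then add up widely separated pieces, as in B\"ogli's construction \cite{Bogli}.

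\begin{Th}\label{th:counter}
Let $0<\vartheta<\frac{\pi}{2}$ and $L=\e^{\ci\omega_0}(H_\vartheta+V)$.
\begin{enumerate}[(a)]
\item If $V=-|x|^\alpha$ with $\frac23<\alpha<2$, then $L$ does not generate a $C_0$-semigroup.
\item There are $a>0$ and a potential with $|V(x)|\leq a|x|^{2/3}$, such that $L$ has a sequence of eigenvalues whose real parts tend to $-\infty$.
\end{enumerate}
\end{Th}
\begin{proof}
(a) Let $z=\ci R^2-\e^{\ci\omega_0}R^\alpha$, so that $\Re z=-R^\alpha\sin\vartheta$. For $x\geq1$ we have $|x^\alpha-R^\alpha|\leq|x^2-R^2|$. So \eqref{eq:Airy} gives
\[
 \|(L-z)\phi_R\|=O(R^{2/3})\|\phi_R\|,\qquad R\to\infty.
\]
If $L$ were a generator, the Hille-Yosida theorem would give $\|(L-z)^{-1}\|=O(R^{-\alpha})$. The two bounds are incompatible for $\alpha>\frac23$.

(b) We first create one eigenvalue. Set
\[
 C_0=\|\phi'\|+11\|\phi\|,\qquad\varepsilon=\Big(\frac{\sin2\vartheta}{2C_0}\Big)^2<1,\qquad a=C_0\varepsilon^{-3/2}.
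\]
Let $Q$ be a bounded potential and let $R\geq1$ be so large that $\sup|Q|\leq h^{-2}$. Put $z=\ci R^2-2h^{-2}$ and $J=[R,R+\varepsilon h]$. Since $T$ is m-accretive, we can define
\[
 f=(T+Q-z)^{-1}\mathbf{1}_J,\qquad N^2=\|f'\|^2+h^{-2}\|f\|^2>0.
\]
Pair the equation $(T+Q-z)f=\mathbf{1}_J$ with $f$ and take real parts. Then pair it with $\phi_R$, on whose support $|\ci x^2+Q-z|\leq11h^{-2}$. The results are
\[
 N^2\sin2\vartheta\leq|J|\max_J|f|\qquad\text{and}\qquad|J|\leq C_0h^{-1/2}N.
\]
Together they give $\max_J|f|\geq2\sqrt{\varepsilon h}\,N$. The oscillation of $f$ on $J$ is at most $|J|^{1/2}\|f'\|\leq\sqrt{\varepsilon h}\,N$. Hence
\[
 \min_J|f|\geq\sqrt{\varepsilon h}\,N\geq\frac{\sqrt{\varepsilon}\,h|J|}{C_0}=\frac{h^2}{a}.
\]
Let $q=-1/f$ on $J$ and $q=0$ elsewhere. Then $|q(x)|\leq a|x|^{2/3}$ and $(T+Q+q)f=zf$.

Now repeat this construction at points $R_1,R_2,\ldots$ with $R_{j+1}>R_j+1$. Start from $Q_0=0$. At step $j$ take $Q=Q_{j-1}$, call the new piece $q_j$, and put $Q_j=Q_{j-1}+q_j$. The operator $T+Q_j$ has compact resolvent and has the eigenvalue $z_j=\ci R_j^2-2R_j^{2/3}$. Choose a circle $\Gamma_j$ in its resolvent set, with centre $z_j$ and radius at most $1$. Then take $R_{j+1}$ so large that $\sup|Q_j|\leq R_{j+1}^{2/3}$ and
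\begin{equation}\label{eq:far}
 aR_{j+1}^{-4/3}\max_{z\in\Gamma_j}\|x^2(T+Q_j-z)^{-1}\|\leq\frac12.
\end{equation}
The maximum is finite by the closed graph theorem and the resolvent identity.

Let $V=\e^{-\ci\omega_0}\sum_kq_k$. The supports are disjoint, so $|V(x)|\leq a|x|^{2/3}$. The tail $P_j=\sum_{k>j}q_k$ satisfies $|P_j(x)|\leq aR_{j+1}^{-4/3}x^2$. By \eqref{eq:far} and a Neumann series, $T+Q_j+sP_j-z$ has a compact inverse which is norm continuous in $(s,z)\in[0,1]\times\Gamma_j$. So the rank of the Riesz projection for $\Gamma_j$ does not depend on $s$. It is positive at $s=0$. Therefore $L=T+Q_j+P_j$ has an eigenvalue within distance $1$ of $z_j$, for every $j$.
\end{proof}

The potential in (b) satisfies \eqref{eq:V} for every $\alpha\in[\frac23,2)$. In the open sector, $\|\e^{-(H_\vartheta+V)\tau}\|\geq|\e^{-\lambda_n\tau}|$ for all $n$. So this norm tends to infinity as $\tau$ approaches any non-zero point of the upper edge, and the semigroup does not extend to that edge even if continuity at $\tau=0$ is given up. The same example shows that the abstract passage from the real axis to the edges in \cite[Theorem~2]{Boulton18}, and the bound on $\beta_n^+$ in \cite[Corollary~3]{Boulton18}, fail as stated. The condition $m\alpha<2$ in Theorem~\ref{th:main}(b) is thus both necessary and sufficient for the Gibbs property to hold for all potentials satisfying \eqref{eq:V}.

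\end{document}
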